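\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bM}{\overline{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\age}{age}

\title[The mirror theorem for root stacks]{A direct proof of the mirror theorem for root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

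\begin{document}

\begin{abstract}
Fan, Tseng and You showed that a hypergeometric modification of the $J$-function of a smooth projective variety $X$ lies in Givental's cone for the root stack $X_{D,r}$ whenever the divisor $D$ is smooth and nef. We give a short proof which uses no earlier mirror theorem and no quantum Riemann--Roch theorem. The same argument gives the $S$-extended $I$-function.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A genus-zero mirror theorem places an explicit hypergeometric series, the $I$-function, on the Lagrangian cone that encodes the Gromov--Witten invariants of a target. The subject goes back to Givental \cite{Givental} and Lian--Liu--Yau \cite{LLY}. Such theorems are now available for twisted theories \cite{CG}, for toric fibrations \cite{Brown}, and for the orbifold versions of both \cite{Tseng}, \cite{CCIT}, \cite{JTY}.

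For root stacks the theorem is due to Fan, Tseng and You \cite{FTY}, who gave two proofs. Both realize the root stack as a hypersurface in a bundle of weighted projective lines. The first combines the mirror theorem for toric stack bundles \cite{JTY} with the orbifold quantum Lefschetz theorem, and then removes an auxiliary Novikov variable. The extension to multi-root stacks in \cite{TY} also takes this route. The second localizes to a twisted theory of a root gerbe and quotes the twisted $I$-function of \cite{CCIT}. In each case the hypergeometric factors come from a quoted theorem, whose proof needs the orbifold quantum Riemann--Roch theorem \cite{Tseng}, the Bernoulli expansion of the Gamma function, and the ruling of Givental's cone.

Our purpose is to do without all of these. The marking which carries $1/(z-\psi)$ turns a genus-zero curve into a rooted tree. The hypergeometric factors appear directly when the degree of a line bundle is moved along this tree to the root.

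\subsection{Orbifold Gromov--Witten theory of root stacks}
Throughout, $X$ is a smooth complex projective variety, $D\subset X$ is a smooth nef divisor, and $r$ is a positive integer. For $m\in\mathbb Q$, we write $\langle m\rangle$ for the fractional part. \emph{In $\prod_{0<a\le m}$ and $\sum_{0<a\le m}$ the index $a$ always runs over $m+\Z$.} For $m<0$ these symbols mean $1/\prod_{m<a\le 0}$ and $-\sum_{m<a\le 0}$. We prove the following two results, which are \cite[Theorems 1.1 and 1.2]{FTY}.

\begin{theorem}[=Theorem \ref{thm:main}]
The series
\begin{equation}\label{eq:I}
I_{X_{D,r}}=\sum_{\dd\in\NE(X)}J_{X,\dd}(t,z)Q^{\dd}\,
\frac{\prod_{0<a\le D\cdot\dd}(D+az)}{\prod_{0<a\le D\cdot\dd/r}(D/r+az)}\,
\one_{\langle -D\cdot\dd/r\rangle}
\end{equation}
lies in Givental's cone $\mathcal L_{X_{D,r}}$.
\end{theorem}

\begin{theorem}[=Theorem \ref{thm:ext}]
Let $S=\{a_1,\dots,a_N\}\subset\Z_{\ge0}$. The series
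\begin{equation}\label{eq:IS}
I^S_{X_{D,r}}=\sum_{\dd\in\NE(X)}\sum_{k\in\Z_{\ge0}^N}J_{X,\dd}(t,z)Q^{\dd}
\prod_{i=1}^N\frac{x_i^{k_i}}{z^{k_i}k_i!}\cdot
\frac{\prod_{0<a\le D\cdot\dd}(D+az)}{\prod_{0<a\le m}(D/r+az)}\,\one_{\langle -m\rangle},
\end{equation}
where $m=(D\cdot\dd-\sum_i k_ia_i)/r$, lies in $\mathcal L_{X_{D,r}}$.
\end{theorem}

Both statements hold in the full Chen--Ruan cohomology: the class at the distinguished marking need not be restricted from $X$.

The proof has three steps.
\begin{enumerate}
\item Raising sections to the $r$-th power expresses the invariants of $X_{D,r}$ through a ratio $\Omega$ of two Euler classes on the moduli of maps to $X$ (Proposition \ref{prop:hyp}).
\item Twisting by markings and by tails expresses $\log\Omega$ through the logarithms of the hypergeometric factors (Lemma \ref{lem:tail}).
\item We raise $\Omega$ and these factors to a real power $u$. The two sides of the equation of the cone then satisfy the same linear differential equation in $u$, and they agree at $u=0$ (Proposition \ref{prop:ode}).
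\end{enumerate}
Beyond the foundations of the theory, we quote only the general facts listed in Section \ref{sec:tools}.

\subsection{Relation to relative Gromov--Witten theory}
As in \cite{FTY}, taking $r$ large and applying the comparison theorem of \cite{FWY} gives the relative statement \cite[Theorem 1.5]{FTY}.

\begin{theorem}[=Theorem \ref{thm:rel}]
The $S$-extended $I$-function of the pair $(X,D)$ lies in the cone of relative Gromov--Witten theory.
\end{theorem}

\subsection{Acknowledgment}
Step (1) is a shortened form of the argument for \cite[Theorem 1.3]{FTY}. We delete one section from the ambient space used there, so that no localization graphs occur. The use of sections vanishing at the distinguished marking, which admits arbitrary classes at that marking, is due to Graber and Iritani; see \cite{Coates}. Lemma \ref{lem:gerbe} is due to Andreini--Jiang--Tseng \cite{AJT}, and we include a proof.

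The closest precedent we know for step (2) is the genus-zero formula of Bayer and Cadman \cite{BC} for the Chern classes of Hodge eigenbundles, which concerns the gerbe over a point. Comparing an Euler class with a hypergeometric product up to boundary terms is also the idea behind the proofs of mirror theorems by Bertram \cite{Bertram} and Gathmann \cite{Gathmann}. Differentiating in the twisting parameter, as in step (3), is the method of Coates and Givental \cite{CG}. Hypergeometric modifications of points of the cone other than the $J$-function appear in \cite{Wang}.

What this paper adds is Lemma \ref{lem:tail} and its use in place of the Bernoulli-polynomial formulas of \cite{CG}, \cite{Chiodo}, \cite{Tseng}. With it, the differentiation produces the $I$-function itself.

\section{Preliminary}

\subsection{Orbifold Gromov--Witten theory}
For a smooth Deligne--Mumford stack $\mathcal X$, let $\bM_{0,n+1}(\mathcal X,\dd)$ be the stack of genus-zero twisted stable maps \cite{AGV}, with marked gerbes $p_0,\dots,p_n$. We always assume that $\dd\neq0$ or $n\ge2$. Universal curves are denoted by $\pi$, cotangent classes $\psi_i$ are those of the coarse curve, and evident pullbacks are omitted. Invariants are integrals against the virtual class. They agree with those of \cite{Tseng}, \cite{FTY}, where the gerbes have sections and the virtual class is weighted. Let $\{\phi_j\}$ and $\{\phi^j\}$ be bases of $H^*_{\mathrm{CR}}(\mathcal X)$ dual under the orbifold Poincar\'e pairing.

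A \emph{monomial} is an expression $\mu=Q^{\dd}x^k$, where $\dd\in\NE(X)$ is an effective curve class and $x$ is a finite list of formal variables. It has finitely many factorizations. We consider series
\[
f=z+\sum_{\mu\neq1}f_\mu ,
\]
where $f_\mu$ is $\mu$ times an element of $H^*_{\mathrm{CR}}(\mathcal X)[z,z^{-1}]$. Coordinates of odd classes are odd variables, so that every $f_\mu$ is even. Let $f^+$ and $f^-$ be the parts of $f$ with nonnegative and negative powers of $z$. As usual, we say that $f$ \emph{lies in} $\mathcal L_{\mathcal X}$ if $f(-z)$ is a point of Givental's cone. By definition this means
\begin{equation}\label{eq:cone}
f^-=\sum_{\dd,n,j}\frac{Q^{\dd}}{n!}
\Big\langle\frac{\phi_j}{z-\psi},\mathbf t(-\psi),\dots,\mathbf t(-\psi)\Big\rangle^{\mathcal X}_{0,n+1,\dd}\phi^j,
\qquad \mathbf t=f^+-z .
\end{equation}
The $J$-function $J_X(t,z)=\sum_{\dd}J_{X,\dd}(t,z)Q^{\dd}$ is the solution for $\mathcal X=X$ with $\mathbf t=t\in H^*(X)$.

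\subsection{Root construction}
Let $L=\cO_X(D)$, and let $\sigma$ be a section of $L$ defining $D$. Let $\fX_r\to X$ be the gerbe of $r$-th roots of $L$, with universal root $M$. Let $Y$ be the total space of $M$, and $\tau$ the tautological section of $M$ on $Y$. By definition,
\[
X_{D,r}=\{\tau^r=\sigma\}\subset Y .
\]
The sectors of $X_{D,r}$ are indexed by the age $b\in\{0,\frac1r,\dots,\frac{r-1}r\}$ of $M$, and $\gamma\one_b$ denotes the pullback of $\gamma\in H^*(X)$ to the sector $b$. The untwisted sector has cohomology $H^*(X)$ and pairing $\int_X$. A twisted sector has cohomology $H^*(D)$ and pairs with the opposite sector by $\frac1r\int_D$.

If a marking $p$ of a twisted curve $C$ has stabilizer of order $s$, then $\cO(p)$ has degree $1/s$ and age $\langle1/s\rangle$ at $p$, and in families $c_1(\cO(p)|_p)=-\psi/s$. Every line bundle $F$ on $C$ satisfies
\begin{equation}\label{eq:age}
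\deg F\equiv\textstyle\sum_i\age_{p_i}F \pmod \Z .
\end{equation}
In genus zero each node cuts $C$ in two, and we call the half which does not contain $p_0$ a \emph{tail}. Its \emph{type} $\Gamma$ consists of its curve class and its set of markings. We regard a tail as a marked curve, with the node in the role of $p_0$. Two tails are nested or disjoint. By stability, distinct tails of the same type are disjoint.

\subsection{General facts}\label{sec:tools}
We use the string equation and the splitting axiom for $X$ \cite{Behrend}, and the following three facts.
\begin{itemize}
\item[(A)] \emph{Functoriality} (\cite{KKP}; for stacks see the proof of \cite[Proposition 5.1]{CGIJJM}). Let $Z$ be a smooth hypersurface in a smooth Deligne--Mumford stack $Y$, cut out by a section of a line bundle $L$ such that $H^1(C,L)=0$ for all genus-zero stable maps. Then $\bM_{0,n+1}(Z,\dd)$ is the zero locus of the induced section of $\pi_*L$, and its virtual class is $0^![\bM_{0,n+1}(Y,\dd)]^{\vir}$.
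\item[(B)] \emph{Localization} \cite{GP}, \cite{CKL}. After the equivariant parameter is inverted, a $\C^*$-equivariant virtual class is the pushforward of the virtual class of the fixed locus divided by the Euler class of the virtual normal bundle.
\item[(C)] \emph{Riemann--Roch for a divisor} (see \cite{Toen}). Let $\iota$ be a representable finite unramified map between smooth Deligne--Mumford stacks with projective coarse spaces, whose normal bundle $\mathcal N$ is a line bundle with $c_1(\mathcal N)=\eta$. Then every $K$-class $V$ satisfies
\[
\ch\iota_*(\mathcal N\otimes V)=\iota_*\Big(\frac{e^\eta-1}{\eta}\ch V\Big).
\]
\end{itemize}

\section{A mirror theorem for root stacks}

\subsection{The hypersurface construction}\label{sec:hyp}
Fix $\dd$, $n$ and $m_1,\dots,m_n\in\frac1r\Z$. Put
\[
m_0=D\cdot\dd/r+m_1+\dots+m_n,\qquad \bM=\bM_{0,n+1}(X,\dd).
\]
For $Z=\fX_r$, $Y$ or $X_{D,r}$, let $\cK(Z)\subset\bM_{0,n+1}(Z,\dd)$ be the locus where $M$ has age $\langle-m_i\rangle$ at $p_i$ for $1\le i\le n$. By \eqref{eq:age}, the age at $p_0$ is then $\langle m_0\rangle$.

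Writing $L$ as a difference of very ample bundles, embed $X$ in a product $\bbP$ of two projective spaces so that $L$ extends to $\bbP$. Let $\bM_{\bbP}$ and $\cK_{\bbP}$ be the analogues of $\bM$ and $\cK(\fX_r)$ for $(\bbP,L)$. Since $\bbP$ is convex, they are smooth over the stacks of prestable and of twisted curves, respectively.

\begin{lemma}\label{lem:gerbe}
The proper map $\epsilon:\cK(\fX_r)\to\bM$ is bijective on points, and $\epsilon_*[\cK(\fX_r)]^{\vir}=\frac1r[\bM]^{\vir}$.
\end{lemma}

\begin{proof}
Take a stable map to $X$. Applied to the tails, \eqref{eq:age} prescribes the ages of a root of $L$ at the nodes, and representability then prescribes the stabilizers. Each component carries exactly one root with these ages. The dual graph is a tree, so these roots glue uniquely up to isomorphism. This proves bijectivity, for $X$ and also for $\bbP$.

The map $\cK_{\bbP}\to\bM_{\bbP}$ is thus a quasi-finite map of smooth stacks of equal dimension, hence flat. Its degree is $1/r$, because a root on a smooth curve has $r$ automorphisms. The map $\epsilon$ is its base change. As $\fX_r\to X$ is \'etale, the obstruction theory of $\cK(\fX_r)$ is pulled back from $\bM$. Hence $[\cK(\fX_r)]^{\vir}=\epsilon^*[\bM]^{\vir}$, and the claim follows.
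\end{proof}

In particular $\epsilon$ is a homeomorphism on coarse spaces. We use it to identify the cohomology of $\cK(\fX_r)$ with that of $\bM$, and likewise for $\bbP$. Let $e_\lambda$ be the multiplicative class whose value on a line bundle is $\lambda+c_1$, and define
\[
\Omega=\frac{e_\lambda\big(R\pi_*L(-p_0)\big)}{e_{\lambda/r}\big(R\pi_*M(-p_0)\big)}\in H^*(\bM)[\lambda,\lambda^{-1}].
\]
It is the restriction of the class on $\bM_{\bbP}$ given by the same formula.

\begin{prop}\label{prop:hyp}
The class $\Omega\cap[\bM]^{\vir}$ is a polynomial in $\lambda$. For every even class $c$ on $\bM$,
\[
\sum_j\Big(\int_{[\cK(X_{D,r})]^{\vir}}c\,\ev_0^*\phi_j\Big)\phi^j
=\ev_{0*}\big(c\,\Omega\cap[\bM]^{\vir}\big)\Big|_{\lambda=0}\,\one_{\langle-m_0\rangle}.
\]
\end{prop}

\begin{proof}
Since $D$ is nef, $H^1(C,L)=0$ for all genus-zero maps. So $E=\pi_*L$ is a vector bundle on $\bM$, and $\sigma$ gives a section of it. The stack $\cK(Y)$ is the cone over $\cK(\fX_r)$ with fibres $H^0(C,M)$. Consider
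\[
\varphi:\cK(Y)\to E,\qquad \tau\mapsto\tau^r .
\]
The induced map of cones $\cK(Y)\to\epsilon^*E$ is homogeneous and sends only $0$ to $0$, so it is finite. Hence $\varphi$ is proper. By (A),
\begin{equation}\label{eq:kkp}
[\cK(X_{D,r})]^{\vir}=\sigma^![\cK(Y)]^{\vir}.
\end{equation}

Put $E'=E$ if $m_0\in\Z$, and $E'=\pi_*L(-p_0)\subset E$ otherwise. In the second case $\tau$ vanishes at $p_0$, so $\varphi$ always lands in the bundle $E'$. Let $\C^*$ scale $\tau$, with the equivariant parameter normalized so that $M$ has weight $\lambda/r$ and $L$ has weight $\lambda$. By homotopy invariance, the equivariant class $\varphi_*[\cK(Y)]^{\vir}$ on $E'$ is the pullback of a class $\gamma(\lambda)\in A_*(\bM)_{\mathbb Q}[\lambda]$, which we recover by restricting to the zero section. The fixed locus in $\cK(Y)$ is $\cK(\fX_r)$, with virtual normal bundle $R\pi_*M$. So (B) and Lemma \ref{lem:gerbe} give
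\[
\gamma(\lambda)=\frac1r\,\frac{e_\lambda(E')}{e_{\lambda/r}(R\pi_*M)}\cap[\bM]^{\vir}.
\]

Suppose $m_0\in\Z$. The fibres of $L$ and $M$ at $p_0$ contribute $\lambda+D$ to the numerator and $(\lambda+D)/r$ to the denominator. Therefore $\gamma=\Omega\cap[\bM]^{\vir}$. By \eqref{eq:kkp}, the class $[\cK(X_{D,r})]^{\vir}$ pushes forward to $\gamma(0)$ on $\bM$, as required.

Suppose $m_0\notin\Z$. Then $R\pi_*M=R\pi_*M(-p_0)$, so $\gamma=\frac1r\Omega\cap[\bM]^{\vir}$. The divisor $E'\subset E$ is cut out by evaluation at $p_0$, and this equation pulls back along $\sigma$ to the equation $\ev_0^*\sigma$ of $\ev_0^{-1}(D)$. By \eqref{eq:kkp} and the commutativity of Gysin maps, $[\cK(X_{D,r})]^{\vir}$ pushes forward to $i^!\gamma(0)$ on $\ev_0^{-1}(D)$, where $i:D\hookrightarrow X$. For $\phi\in H^*(D)$, the integral of $c\,\ev_0^*\phi$ is therefore
\[
\frac1r\int_D\phi\cdot i^*\ev_{0*}\big(c\,\Omega\cap[\bM]^{\vir}\big)\Big|_{\lambda=0}.
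\]
This is the claim, because $\frac1r\int_D$ is the pairing on twisted sectors.
\end{proof}

\subsection{Twisting by tails}
In this subsection we work on the smooth stack $\cK_{\bbP}$, with universal curve $\cC$. For a type $\Gamma$, let $\iota_\Gamma$ be the gluing map to $\bM_{\bbP}$ from the stack of stable maps with a chosen tail of type $\Gamma$. At the node, let $\psi'$ be the cotangent class of the tail and $\psi$ that of the other branch. Put
\[
G_w(\xi,z)=\sum_{0<a\le w}e^{\xi+az}.
\]
Then $G_0=0$. For a positive integer $s$ and $w\in\frac1s\Z$, shifting the index $a$ gives
\begin{equation}\label{eq:shift}
G_{w-1/s}(\xi,z)=G_w(\xi-z/s,z)-\delta e^{\xi},
\end{equation}
where $\delta=1$ if $w-1/s\in\Z$ and $\delta=0$ otherwise.

Let $F$ be a line bundle on $\cC$ which has constant degree on the fibres, and constant degree $\deg_\Gamma F$ on the tails of each type $\Gamma$. Let $w_1,\dots,w_n$ be rational numbers such that $F$ has age $\langle-w_i\rangle$ at $p_i$. Put
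\[
w_0=\deg F+\sum_{i=1}^nw_i,\qquad w_\Gamma=\deg_\Gamma F+\sum_{p_i\in\Gamma}w_i .
\]
Let $\xi_i$ and $\xi_\Gamma$ be the restrictions of $c_1(F)$ to $p_i$ and to the chosen node.

\begin{lemma}\label{lem:tail}
With this notation,
\begin{multline*}
\ch R\pi_*F(-p_0)=G_{w_0}(\xi_0,\psi_0)-\sum_{i=1}^nG_{w_i}(\xi_i,-\psi_i)\\
-\sum_\Gamma\iota_{\Gamma*}\frac{G_{w_\Gamma}(\xi_\Gamma,-\psi)-G_{w_\Gamma}(\xi_\Gamma,\psi')}{-\psi-\psi'}.
\end{multline*}
\end{lemma}

\begin{proof}
We twist $F$ by divisors until it is trivial on the fibres, and check by \eqref{eq:shift} that each twist changes both sides equally. In each step $s$ is the order of the stabilizer at the marking or node concerned. By \eqref{eq:age}, the corresponding number $w$ lies in $\frac1s\Z$.

\emph{Markings.} For $i\ge1$, replace $(F,w_i)$ by $(F(p_i),w_i-1/s)$. Then $\xi_i$ becomes $\xi'=\xi_i-\psi_i/s$, and the other data do not change. The left side increases by $\ch\pi_*(F(p_i)|_{p_i})=\delta e^{\xi'}$, and by \eqref{eq:shift} so does the right side. Repeating this move or its inverse, we may assume from now on that $w_1=\dots=w_n=0$.

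\emph{The root.} Suppose that all $w_\Gamma$ vanish as well. The formula then reads
\begin{equation}\label{eq:root}
\ch R\pi_*F(-p_0)=G_{w_0}(\xi_0,\psi_0).
\end{equation}
Replacing $F$ by $F(-p_0)$ changes $w_0$ to $w_0-1/s$ and $\xi_0$ to $\xi'=\xi_0+\psi_0/s$. The left side decreases by $\ch\pi_*(F(-p_0)|_{p_0})=\delta e^{\xi'}$, and by \eqref{eq:shift} so does the right side. So we may assume $w_0=0$. Now $F$ has degree zero on every component and, by \eqref{eq:age}, age zero at every special point. It is therefore trivial on each fibre, and both sides of \eqref{eq:root} vanish. This argument applies to any family of genus-zero twisted curves.

\emph{Tails.} Otherwise, among the types with $w_\Gamma\ne0$ choose one which minimizes the sum of the degree, for an ample class on $\bbP$, and the number of markings. Then $F$ has degree zero on every tail strictly contained in a tail of type $\Gamma$. Write $w=w_\Gamma$ and $\xi=\xi_\Gamma$. Let $\iota:\cB\to\cK_{\bbP}$ be the normalization of the boundary divisor of type $\Gamma$, and let $\cT\to\cB$ be the universal tail, with node $q$. Tails of equal type are disjoint, so $\cT$ embeds in $\cC$ as a divisor.

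In a chart at $q$, the family $\cC$ is $y_1y_2=v$, with $\cB=\{v=0\}$ and $\cT=\{y_1=0\}$. The coarse node has smoothing parameter $v^s$. If $\mathcal N$ is the normal bundle of $\iota$, it follows that
\[
\cO(\cT)|_{\cT}=\pi^*\mathcal N(-q),\qquad
\eta:=c_1(\mathcal N)=\frac{-\psi-\psi'}{s},\qquad
\iota_{\Gamma*}=s\,\iota_* .
\]
Replace $F$ by $F(\cT)$. Then $R\pi_*F(-p_0)$ increases by $\iota_*\big(\mathcal N\otimes R\pi_*F|_{\cT}(-q)\big)$. By (C), and by \eqref{eq:root} for the family $\cT\to\cB$, the left side of the lemma increases by
\begin{equation}\label{eq:jump}
\iota_{\Gamma*}\frac{(e^\eta-1)\,G_w(\xi,\psi')}{-\psi-\psi'}.
\end{equation}

On the right side, $w$ becomes $w-1/s$ and $\xi$ becomes $\xi'=\xi-\psi/s$. Neither $w_0$ nor any other $w_{\Gamma'}$ changes, since a tail of another type contains both or neither of the branches at a node of type $\Gamma$. The other classes $\xi_i$, $\xi_{\Gamma'}$ can change only at markings and nodes lying on $\cT$, and their terms vanish because $G_0=0$. Finally, \eqref{eq:shift} gives
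\[
G_{w-1/s}(\xi',-\psi)=G_w(\xi,-\psi)-\delta e^{\xi'},\qquad
G_{w-1/s}(\xi',\psi')=e^\eta G_w(\xi,\psi')-\delta e^{\xi'}
\]
as power series in $\xi,\psi,\psi'$. So the right side also increases by \eqref{eq:jump}. Repeating this move or its inverse makes $w_\Gamma$ zero. We conclude by induction on the number of types with $w_\Gamma\neq0$.
\end{proof}

\subsection{Construction of the $I$-function}
Give each formal variable $x_i$ a weight $a_i\in\Z_{\ge0}$. For $\mu=Q^{\dd}x^k$, put
\[
\ell(\mu)=D\cdot\dd,\qquad m(\mu)=\frac{D\cdot\dd-\sum_ik_ia_i}{r},\qquad
P_\mu=\frac{\prod_{0<a\le\ell(\mu)}(\lambda+D+az)}{\prod_{0<a\le m(\mu)}\big(\frac{\lambda+D}r+az\big)}.
\]
We have $\ell(\mu)\ge0$ and $rm(\mu)\le\ell(\mu)$. If $m(\mu)>0$, the factor with index $a$ in the denominator cancels, up to a constant, the factor with index $ra$ in the numerator. If $m(\mu)\le0$, there is no denominator. So $P_\mu$ is a polynomial in $\lambda$, $D$ and $z$.

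For now let $\lambda$ be a positive real number. Then $g_\mu(z)=\log P_\mu\in H^*(X)[\![z]\!]$ and $\log\Omega$ are defined by Taylor expansion.

Consider an ordered factorization $\mu=Q^{\dd}\mu_1\cdots\mu_n$ with all $\mu_i\neq1$, and with $\dd\neq0$ or $n\ge2$. Taking $m_i=m(\mu_i)$ in Section \ref{sec:hyp}, we get $m_0=m(\mu)$ and a class $\Omega$. For a type $\Gamma$ with curve class $\dd'$, put $\mu_\Gamma=Q^{\dd'}\prod_{p_i\in\Gamma}\mu_i$. By stability, every $\mu_i$ and every $\mu_\Gamma$ is a proper divisor of $\mu$.

Apply Lemma \ref{lem:tail} to $F=L$ with $w_i=\ell(\mu_i)$, and to $F=M$ with $w_i=m(\mu_i)$. One passes from $\ch$ to $\log e_\lambda$ by rescaling each homogeneous part, and this replaces $e^{\xi+az}$ by $\log(\lambda+\xi+az)$ throughout the lemma. Subtracting the two results, we obtain on $[\bM]^{\vir}$
\begin{equation}\label{eq:log}
\log\Omega=g_\mu(\psi_0)-\sum_{i=1}^ng_{\mu_i}(-\psi_i)
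-\sum_\Gamma\iota_{\Gamma*}\frac{g_{\mu_\Gamma}(-\psi)-g_{\mu_\Gamma}(\psi')}{-\psi-\psi'}.
\end{equation}
Here and below, classes of $X$ are evaluated at the marking or node in question. If $C=C'\cup_qT$ with $T$ a tail, the sequence
$0\to F|_T(-q)\to F(-p_0)\to F|_{C'}(-p_0)\to0$ also gives
\begin{equation}\label{eq:split}
\iota_\Gamma^*\Omega=\Omega_T\,\Omega_{C'}.
\end{equation}
The class $\Omega_T$ belongs to the induced factorization of $\mu_\Gamma$. The class $\Omega_{C'}$ belongs to the induced factorization of $\mu$, in which $\mu_\Gamma$ is a single factor attached to $q$.

Now let $f$ lie in $\mathcal L_X$. For $u\in[0,1]$ and $\mu\neq1$, put $h_\mu=e^{ug_\mu}f_\mu$, a Laurent series in $z$ with finite polar part, and
\[
R_\mu=\sum_{\mu=Q^{\dd}\mu_1\cdots\mu_n}\frac{Q^{\dd}}{n!}\,
\ev_{0*}\Big(\frac{\Omega^u}{z-\psi_0}\prod_{i=1}^nh^+_{\mu_i}(-\psi_i)\cap[\bM]^{\vir}\Big).
\]

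\begin{prop}\label{prop:ode}
We have $h_\mu^-=R_\mu$ for all $\mu\neq1$ and all $u$.
\end{prop}

\begin{proof}
At $u=0$ this is equation \eqref{eq:cone} for $f$. Assume the claim for the proper divisors of $\mu$, and differentiate $R_\mu$ in $u$ using \eqref{eq:log}. For a power series $g$ and a nilpotent $\psi$,
\begin{equation}\label{eq:pm}
\Big(\frac{g(z)}{z-\psi}\Big)^-=\frac{g(\psi)}{z-\psi},\qquad
\Big(\frac{g(z)}{z-\psi}\Big)^+=\frac{g(z)-g(\psi)}{z-\psi}.
\end{equation}
By the first identity, the term $g_\mu(\psi_0)$ contributes $(g_\mu R_\mu)^-$. Each of the other contributions is the sum defining $R_\mu$ with one insertion $h^+_\nu$ singled out and replaced, as follows.
\begin{itemize}
\item Differentiating an insertion replaces it by $(g_\nu h_\nu)^+$.
\item The marking terms of \eqref{eq:log} replace it by $-g_\nu h_\nu^+$.
\item The boundary terms of \eqref{eq:log} replace it by $-(g_\nu R_\nu)^+$.
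\end{itemize}
To see the last item, use the splitting axiom and \eqref{eq:split} to integrate over the tail first. Choosing the $n'$ markings on the tail turns $1/n!$ into $1/(n'!\,n''!)$, where $n''=n-n'$. By the second identity in \eqref{eq:pm}, the sum over all tails with $\mu_\Gamma=\nu$, weighted by $1/n'!$, is $-(g_\nu R_\nu)^+$ evaluated at $z=-\psi$. This class is inserted on $C'$ beside $n''$ ordinary insertions with weight $1/n''!$, just as in the first two items.

The three replacements add up to $\big(g_\nu(h_\nu^--R_\nu)\big)^+$, which is zero by induction. Hence
\[
\partial_uR_\mu=(g_\mu R_\mu)^- .
\]
On the other hand, $\partial_uh_\mu^-=(g_\mu h_\mu)^-=(g_\mu h_\mu^-)^-$. So $R_\mu$ and $h_\mu^-$ solve the same linear differential equation, in a finite-dimensional space of polynomials in $z^{-1}$, with the same initial value.
\end{proof}

\begin{theorem}\label{thm:general}
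If $f=z+\sum_{\mu\neq1}f_\mu$ lies in $\mathcal L_X$, then
\[
I_f=z+\sum_{\mu\ne1}P_\mu\big|_{\lambda=0}\,f_\mu\,\one_{\langle-m(\mu)\rangle}
\]
lies in $\mathcal L_{X_{D,r}}$.
\end{theorem}

\begin{proof}
Take $u=1$ in Proposition \ref{prop:ode}, so that $h_\mu=P_\mu f_\mu$. Both $h_\mu^-$ and $R_\mu$ are polynomials in $\lambda$, because all the $P_\nu$ and all the classes $\Omega\cap[\bM]^{\vir}$ are. They agree for $\lambda>0$, hence also at $\lambda=0$. There $h_\mu^-\one_{\langle-m(\mu)\rangle}$ is the $\mu$-term of $I_f^-$. By Proposition \ref{prop:hyp}, $R_\mu\one_{\langle-m(\mu)\rangle}$ is the $\mu$-term of the right side of \eqref{eq:cone} for $\mathcal X=X_{D,r}$ and $\mathbf t=I_f^+-z$.
\end{proof}

Give the coordinates of $t$ weight zero and take $f=J_X(t,z)$. Then $I_f$ is the series \eqref{eq:I}, and we have proved the mirror theorem.

\begin{theorem}\label{thm:main}
For every smooth projective variety $X$, smooth nef divisor $D$ and integer $r\ge1$, the $I$-function \eqref{eq:I} lies in $\mathcal L_{X_{D,r}}$.
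\end{theorem}

\subsection{The $S$-extended $I$-function}
Let $S=\{a_1,\dots,a_N\}\subset\Z_{\ge0}$, and adjoin to the coordinates of $t$ variables $x_1,\dots,x_N$ of weights $a_1,\dots,a_N$. By the string equation,
\begin{equation}\label{eq:string}
f=e^{(x_1+\dots+x_N)/z}J_X(t,z)=J_X\big(t+(x_1+\dots+x_N)\one,z\big)
\end{equation}
lies in $\mathcal L_X$. Expanding the exponential shows that $I_f$ is the series \eqref{eq:IS}. Theorem \ref{thm:general} gives the following.

\begin{theorem}\label{thm:ext}
The $S$-extended $I$-function \eqref{eq:IS} lies in $\mathcal L_{X_{D,r}}$.
\end{theorem}

\subsection{An example}
\begin{example}
We check the normalizations in both cases of Proposition \ref{prop:hyp}. Let $D\subset\bbP^2$ be a smooth cubic, let $H$ be the class of a line, and put $t=0$, so that $J_{\bbP^2,1}=z/(H+z)^3$. For $r=3$ the coefficient of $Q$ in \eqref{eq:I} is
\[
\frac{3z(3H+z)(3H+2z)}{(H+z)^3}=6+\frac{9H}z-\frac{18H^2}{z^2}.
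\]
So $\langle H\rangle_{0,1,1}=9$, the number of flex lines. For $r=2$ the coefficient is $(8/z+O(z^{-2}))\one_{1/2}$. So the invariant with a point of $D$ inserted in the twisted sector is $8/2=4$. This is the number of lines through a general point of $D$ which are tangent to $D$ elsewhere.
\end{example}

\section{A mirror theorem for relative pairs}

The deduction in this section is that of \cite[Section 4]{FTY}. The state space of $(X,D)$ has one summand for each contact order $c\in\Z$, with elements $[\gamma]_c$. The summand is $H^*(X)$ for $c=0$ and $H^*(D)$ otherwise. Opposite summands are paired by $\int_X$ or $\int_D$, and the cone is again defined by \eqref{eq:cone}; see \cite[Section 7]{FWY}.

We quote \cite[Theorem 6.1]{FWY}. Fix a class $\dd$ and contact orders with sum $D\cdot\dd$. For $r$ large, a genus-zero descendant invariant of $(X,D)$ with these data equals the invariant of $X_{D,r}$ obtained by the substitution
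\begin{equation}\label{eq:subst}
[\gamma]_c\mapsto\gamma\one_{\langle c/r\rangle}\quad(c\ge0),\qquad
[\gamma]_c\mapsto r\gamma\one_{\langle c/r\rangle}\quad(c<0).
\end{equation}

Let $f$ be as in \eqref{eq:string}, and put $c(\mu)=D\cdot\dd-\sum_ik_ia_i$. The $S$-extended $I$-function of the pair is
\[
I^S_{(X,D)}=z+\sum_{\mu\ne1}\Big[f_\mu\prod_{0<a\le\ell(\mu),\ a\ne c(\mu)}(D+az)\Big]_{-c(\mu)}.
\]

\begin{theorem}\label{thm:rel}
The series $I^S_{(X,D)}$ lies in the cone of $(X,D)$.
\end{theorem}

\begin{proof}
Fix $\mu$. The $\mu$-term of \eqref{eq:cone} involves only the divisors of $\mu$, finitely many contact orders and finitely many invariants. For $r$ large, the substitution \eqref{eq:subst} is injective on the summands involved and preserves their pairings and these invariants. It also takes the terms of $I^S_{(X,D)}$ indexed by the divisors of $\mu$ to the corresponding terms of \eqref{eq:IS}. The required equation is therefore the $\mu$-term of Theorem \ref{thm:ext}.
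\end{proof}

\end{document}
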